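\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\lc}{\lesssim}
\newcommand{\gc}{\gtrsim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Radial Fourier multipliers beyond the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\ge2$ and $\frac{2d}{d+1}<p<2$, we show that the norm of a radial multiplier on $L^p(\R^d)$ can exceed its norm on radial functions by a positive power of the size of the kernel. In the plane we determine the resulting loss of derivatives up to an absolute factor. For $d\ge4$ and $1<p<\frac{2d-2}{d+1}$ we also characterize the radial multipliers of the Lorentz spaces $L^{p,\nu}$, answering a question of Heo, Nazarov and Seeger.
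\end{abstract}

\maketitle

\section*{Introduction}

For a bounded function $m$ on $(0,\infty)$, define an operator on $\R^d$ by
$$\widehat{T_mf}(\xi)=m(|\xi|)\widehat f(\xi).$$
This paper is about the extent to which the action of $T_m$ on $L^p$ is determined by its action on the subspace $L^p_\rad$ of radial functions. We take $1<p<2$ and write $p_*=\frac{2d}{d+1}$.

For $p<p_*$, Garrig\'os and Seeger \cite{GS} characterized boundedness on $L^p_\rad$ by a size condition on the kernel. Heo, Nazarov and Seeger \cite{HNS} proved that the same condition characterizes boundedness on all of $L^p$ when $d\ge4$ and $p<\frac{2d-2}{d+1}$. Cladek \cite{Cl} obtained further results in dimensions three and four, and the characterization is expected for all $p<p_*$. Up to an arbitrarily small loss of derivatives it follows from the local smoothing conjecture for the wave equation, even at $p=p_*$.

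For $p>p_*$ an exact statement of this kind is impossible. The ball multiplier is bounded on $L^p_\rad$ (Herz \cite{He}) and unbounded on $L^p$ (Fefferman \cite{Fe}). But this failure is very slight. If the disc multiplier is smoothed at scale $1/R$, then its norm grows only like a power of $\log R$; see \cite{Co} and, for sharp bounds, \cite{CS}. The Bochner--Riesz and local smoothing conjectures both assert that radial functions predict the correct exponents for \emph{all} $p$. It is thus natural to ask whether, up to $\eps$ derivatives, the same holds for every radial multiplier.

We show that it does not, in any dimension $d\ge2$ and for any $p\in(p_*,2)$. The obstruction comes from lattice points on spheres and has nothing to do with Kakeya sets.

\section{Statement of results}\label{statement}

Let $\|m\|_{M_p}$ and $\|m\|_{M_p^\rad}$ be the norms of $T_m$ on $L^p(\R^d)$ and on $L^p_\rad(\R^d)$. Both are invariant under dilations of $m$, are unchanged if $p$ is replaced by $p'$, and dominate $\|m\|_\infty$. For $0<s<1$, let $\Lambda^s_r$ be the Banach space of all $m$ supported in $[1/2,2]$ for which
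$$
\|m\|_{\Lambda^s_r}=\|m\|_{M_r^\rad}+\sup_{1<t\le2}\frac{\|m(t\,\cdot)-m\|_{M_r^\rad}}{(t-1)^s}
$$
is finite. These multipliers are bounded on $L^r_\rad$ with $s$ derivatives to spare. Put
$$
\sigma(p)=\frac1p-\frac12,\qquad \theta(p)=1-2d\,\sigma(p),\qquad
\kappa(p)=\frac{\theta(p)}{\max\{1,\,4\theta(p)+2\sigma(p)\}}.
$$
For $p_*<p<2$ all three numbers are positive. Moreover $\kappa(p)\ge\theta(p)/4$, and $\kappa(p)=\theta(p)$ if $\sigma(p)\ge\frac3{8d-2}$, which is the case for $p$ near $p_*$.

\begin{theorem}\label{mainthm}
Let $d\ge2$, $p_*<r\le p<2$ and
$$0<s<\tfrac12\,d\,\sigma(p)\,\kappa(r).$$
Then there is an $m\in\Lambda^s_r$ such that $T_m$ is not of restricted weak type $(p,p)$ on $\R^d$.
\end{theorem}

Since $r$ may be smaller than $p$, extra room in the exponent does not help either. The number of derivatives in Theorem \ref{mainthm} has the right order of magnitude. We say that \emph{local smoothing holds at} $q>\frac{2d}{d-1}$ if
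\begin{equation}\label{LS}
\Big(\int_{-T}^T\|e^{it\sqrt{-\Delta}}f\|_q^q\,dt\Big)^{1/q}\le C_\eps\,T^{(d-1)(\frac12-\frac1q)+\eps}\|f\|_q
\end{equation}
for all $\eps>0$, all $T\ge1$ and all $f$ with spectrum in $\{1/8\le|\xi|\le8\}$. This is the usual formulation, rescaled to unit frequency.

\begin{theorem}\label{converse}
Let $1<p_0<p_*$ and suppose that local smoothing holds at $p_0'$. If $p_0\le r\le p<2$ and
$$s>d\,\sigma(p)\Big(1-\frac{\sigma(r)}{\sigma(p_0)}\Big),$$
then $\|m\|_{M_p}\lc\|m\|_{\Lambda^s_r}$.
\end{theorem}

Inequality \eqref{LS} is known for $q\ge\frac{2(d+1)}{d-1}$ by the work of Bourgain and Demeter \cite{BD}, and for all $q>4$ in the plane by that of Guth, Wang and Zhang \cite{GWZ}. Let $s_d(p,r)$ be the infimum of those $s$ for which every $m\in\Lambda^s_r$ is a multiplier of $L^p(\R^d)$. Taking $p_0=r$ when $r<p_*$, and letting $p_0\to p_*$ otherwise, we obtain

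\begin{corollary}\label{plane}
Let $d=2$ and $1<r\le p<2$. If $r\le p_*$, then $s_d(p,r)=0$. If $r>p_*$, then
$$\tfrac18\,d\,\sigma(p)\theta(r)\le s_d(p,r)\le d\,\sigma(p)\theta(r),$$
and $\frac18$ can be replaced by $\frac12$ when $\sigma(r)\ge\frac3{8d-2}$.
\end{corollary}

For instance, $\frac3{98}\le s_2(\frac75,\frac75)\le\frac3{49}$. The lower bounds hold unconditionally in all dimensions. The upper bounds hold wherever the local smoothing conjecture does. A proof of that conjecture for $d=3$ is given in the preprint \cite{OA}, and one for all $d$ has been announced (see \cite{Wa}); we do not use these results.

We have not found the exact value of $s_d(p,r)$, nor a characterization of the radial multipliers for $p\ge p_*$. We also do not enlarge the range of the $L^p$ theorem of \cite{HNS}. Theorem \ref{mainthm} shows that a characterization for $p>p_*$, even one with an $\eps$ loss, would have to detect more than the behavior on radial functions.

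Within the range of \cite{HNS} we settle a problem left open there. Boundedness on $L^{p,\nu}$, $\nu\ge p$, is characterized in \cite[\S9]{HNS} for multipliers compactly supported away from the origin, and the authors ask for the proper generalization to arbitrary $m$. The answer is not a uniform bound over the dyadic scales. Let $\eta$ be the radial Schwartz function of \cite[\S7]{HNS}, whose spectrum lies in $\{1/2\le|\xi|\le2\}$, and set
$$H_n=\cF^{-1}[\widehat\eta\,m(2^n|\cdot|)],\qquad \cH g(n,u,x)=g(n,u)H_n(x).$$
Thus $\cH$ takes functions on $\Z\times\R_+$ to functions on $\Z\times\R_+\times\R^d$. Its norm depends only on the nonincreasing rearrangements $H_n^*$.

\begin{theorem}\label{lorentz}
Let $d\ge4$, $1<p<\frac{2d-2}{d+1}$ and $1\le\nu\le\infty$. Then
\begin{equation}\label{lor}
\|T_m\|_{L^{p,\nu}\to L^{p,\nu}}\asymp\|\cH\|_{L^{p,\nu}\to L^{p,\nu}}.
\end{equation}
In particular,
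\begin{equation}\label{weak}
\|T_m\|_{L^{p,\infty}\to L^{p,\infty}}\asymp\Big\|\sup_{n\in\Z}H_n^*\Big\|_{L^p(\R_+)}.
\end{equation}
\end{theorem}

Here the norm of $T_m$ is taken over Schwartz functions with compact spectrum away from the origin. For $\nu=p$ the right hand side of \eqref{lor} is $\sup_n\|H_n\|_p$, and we recover the theorem of \cite{HNS}. On weak $L^p$ the supremum moves inside the norm.

\medskip
\noindent{\it Structure of the paper.}
In \S\ref{roots} we describe the construction and prove mean value estimates for exponential sums whose frequencies are square roots. These give the bound on radial functions in \S\ref{radial}. The lower bound on general functions, and with it Theorem \ref{mainthm}, is proved in \S\ref{lattice}. Theorem \ref{converse} is proved in \S\ref{upper}. In \S\ref{variants} we prove Theorem \ref{lorentz} and show that the characterization of \cite{HNS} fails for Fourier series.

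\medskip
\noindent{\it Notation.}
Constants implicit in $\lc$, $\gc$ and $\asymp$ may depend on $d$, on the exponents, on $\eps$ and on fixed cutoff functions. We write $e(t)=e^{2\pi it}$, $\T=\R/\Z$ and $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$. The inverse Fourier transform on the line is denoted by $\check m$.

\section{Exponential sums with square root frequencies}\label{roots}

Fix $r\in(p_*,2)$ and a large integer $N$. Let $\cA$ be a set of integers in $[N,2N]$ whose squarefree parts are distinct, and put
$$\rho_\la=\sqrt{\la/N}\quad(\la\in\cA),\qquad R=N^{1/\kappa(r)}.$$
Our multipliers have the form
\begin{equation}\label{defm}
m(\rho)=\sum_{\la\in\cA}a_\la\,\phi\big(R(\rho-\rho_\la)\big),\qquad|a_\la|\le1,\quad\phi\in C_c^\infty(-1,1).
\end{equation}
A radial function only sees the radii $\rho_\la$. They are linearly independent over the rationals, so they form a $\Lambda(4)$ set in the sense of Rudin \cite{Ru}, and all choices of the $a_\la$ give bounded operators. The spheres $|\xi|=\rho_\la$, on the other hand, can contain a large piece of the lattice $N^{-1/2}\Z^d$. On periodic functions the choice of the $a_\la$ therefore matters a great deal.

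Both ingredients have been used before for other purposes. The spacing of sums of square roots appears in moment estimates for the circle problem \cite{Ts}. Periodic solutions of the Schr\"odinger equation underlie the counterexamples of \cite{BBCRV} and \cite{Bo}.

In this section
$$P(t)=\sum_{\la\in\cA}c_\la e^{i\rho_\la t},\qquad \sum_\la|c_\la|^2\le1.$$

\begin{lemma}\label{meanvalue}
For every interval $I$ of length $X$,
\begin{equation}\label{L2L4}
\int_I|P|^2\lc X+N,\qquad\int_I|P|^4\lc X+N^4.
\end{equation}
\end{lemma}

\begin{proof}
We use the standard inequality
$$\int_I\Big|\sum_\omega b_\omega e^{i\omega t}\Big|^2dt\lc(X+\delta^{-1})\sum_\omega|b_\omega|^2$$
for $\delta$-separated real frequencies. The $\rho_\la$ are $cN^{-1}$-separated, which gives the first bound.

Square roots of distinct squarefree integers are linearly independent over $\mathbb Q$ (see \cite{Be}). Hence
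$$\beta=\sqrt{\la_1}+\sqrt{\la_2}-\sqrt{\la_3}-\sqrt{\la_4},\qquad\la_i\in\cA,$$
vanishes only if $(\la_3,\la_4)$ is a permutation of $(\la_1,\la_2)$. Otherwise $\beta^2$ is a nonzero algebraic integer. Its conjugates are among the eight numbers $(\sqrt{\la_1}\pm\sqrt{\la_2}\pm\sqrt{\la_3}\pm\sqrt{\la_4})^2$, each of which is at most $32N$. Thus $\beta^2\ge(32N)^{-7}$. It follows that the frequencies of $P^2$ are $cN^{-4}$-separated and that each comes from at most two ordered pairs. Apply the same inequality to $P^2$.
\end{proof}

An incoming spherical wave grows as it approaches the origin. We therefore need a weighted estimate, and this dictates the size of $R$. Write $q=r'$, $\sigma=\sigma(r)$, $\theta=\theta(r)$, and
$$w(t)=(1+|t|)^{-b},\qquad b=(d-1)\Big(\frac q2-1\Big).$$
Then $2<q<4$, $0<b<1$, and
\begin{equation}\label{exponents}
\frac q2-1=q\sigma,\qquad 1-b=\frac{q\theta}2,\qquad R=\max\big\{N^{1/\theta},\,N^{4+2\sigma/\theta}\big\}.
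\end{equation}
For $n\in\Z$ let $I_n=[nR,(n+1)R)$ and $w_n=(R(1+|n|))^{-b}$. We have $w\gc w_n$ on $I_n$, and $w\asymp w_n$ there unless $n\in\{-1,0\}$.

\begin{lemma}\label{weighted}
For all $n\in\Z$, $\ \int_{I_n}|P|^qw\lc Rw_n$.
\end{lemma}

\begin{proof}
Since $|P|^q\le1+|P|^4$ and $|P|\lc N^{1/2}$, Lemma \ref{meanvalue} gives
$$\int_I|P|^q\lc\min\big\{N^{q/2-1}(X+N),\ X+N^4\big\}$$
for intervals of length $X$. As $R\ge N^4$, this settles the case $n\notin\{-1,0\}$. For the two remaining intervals we sum over dyadic $X\in[1,2R]$ and get
\begin{align*}
\int_{-R}^R|P|^qw&\lc\sum_XX^{-b}\Big(N^{q/2}+\min\{N^{q/2-1}X,N^4\}+X\Big)\\
&\lc N^{q/2}+N^{b(q/2-1)+4(1-b)}+R^{1-b}.
\end{align*}
By \eqref{exponents} the first term equals $(N^{1/\theta})^{1-b}$, and the second is at most $(N^{4+2\sigma/\theta})^{1-b}$. So all three terms are at most $R^{1-b}$.
\end{proof}

\section{The estimate for radial functions}\label{radial}

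We keep the notation of \S\ref{roots}. The following reduction to the line is a standard one; compare the kernel estimates in \cite[\S3]{GS}.

\begin{lemma}\label{reduction}
Let $m$ be smooth and supported in $[1/2,2]$, and suppose that $\|\check m*g\|_{L^q(w)}\le A\|g\|_{L^q(w)}$ for all $g$. Then $\|m\|_{M_r^\rad}\lc A$.
\end{lemma}

\begin{proof}
By duality we may work on $L^q$. Regard radial functions as functions on $(0,\infty)$ with the measure $y^{d-1}dy$. Then $T_m$ has the kernel
$$k(x,y)=c_d\int m(\rho)B(x\rho)B(y\rho)\rho^{d-1}d\rho,$$
where $B(|\cdot|)$ is the Fourier transform of the surface measure of the unit sphere. We have $B(t)=e^{it}B_+(t)+e^{-it}B_-(t)$ with $|B_\pm^{(j)}(t)|\lc_j(1+t)^{-\frac{d-1}2-j}$ for $t\ge0$. Multiply by a smooth cutoff in $\rho$ and use Fourier inversion. For $1/2\le\rho\le2$ this gives
$$\rho^{\frac{d-1}2}B_\pm(x\rho)=(1+x)^{-\frac{d-1}2}\int\beta_\pm(x,u)e^{iu\rho}du,\qquad|\beta_\pm(x,u)|\lc(1+|u|)^{-3}.$$
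Consequently $T_mf(x)$ is a linear combination of four terms
$$(1+x)^{-\frac{d-1}2}\iint\beta_\pm(x,u)\int_0^\infty\check m(\pm x\pm y+u+v)\,g_v(y)\,dy\,du\,dv,$$
where $g_v(y)=\beta_\pm(y,v)f(y)y^{d-1}(1+y)^{-\frac{d-1}2}$. By the definition of $b$,
$$(1+x)^{-\frac{(d-1)q}2}x^{d-1}\le w(x),\qquad|g_v(y)|^qw(y)\lc(1+|v|)^{-3q}|f(y)|^qy^{d-1}.$$
Reflection is an isometry of $L^q(w)$, and translation by $u+v$ has norm at most $(1+|u|)(1+|v|)$. Minkowski's inequality finishes the proof.
\end{proof}

\begin{proposition}\label{radbound}
If $m$ is as in \eqref{defm}, then $\|m\|_{M_r^\rad}\lc1$ and $\|m\|_{\Lambda^s_r}\lc R^s$ for $0<s<1$.
\end{proposition}

\begin{proof}
We have $\check m(t)=R^{-1}\check\phi(t/R)\sum_\la a_\la e^{i\rho_\la t}$. Since $\check\phi$ is a Schwartz function, for each $k\in\Z$ we can write
$$\check\phi(u)=\int\phi_k(\tau)e^{i\tau u}d\tau\quad\text{for }|u-k|\le1,\qquad\|\phi_k\|_1\lc(1+|k|)^{-3}.$$
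Let $g$ be supported in $I_{n'}$. For $x\in I_n$ we get
$$\check m*g(x)=\int\phi_{n-n'}(\tau)e^{i\tau x/R}\sum_\la c_\la(\tau)e^{i\rho_\la x}\,d\tau,$$
where $c_\la(\tau)=a_\la R^{-1}\int g(y)e^{-i\tau y/R}e^{-i\rho_\la y}dy$. The dual of the first inequality in \eqref{L2L4}, followed by H\"older's inequality, yields
$$\Big(\sum_\la|c_\la(\tau)|^2\Big)^{1/2}\lc\Big(\frac1R\int|g|^2\Big)^{1/2}\lc(Rw_{n'})^{-1/q}\|g\|_{L^q(w)}.$$
Now use Lemma \ref{weighted} and $w_n/w_{n'}\le1+|n-n'|$ to see that
$$\|\check m*g\|_{L^q(I_n,w)}\lc(1+|n-n'|)^{-2}\|g\|_{L^q(w)}.$$
By Young's inequality on $\ell^q(\Z)$, convolution with $\check m$ has norm $O(1)$ on $L^q(w)$. Lemma \ref{reduction} gives the first assertion.

Next, with $\tilde\phi(u)=u\phi'(u)$,
$$\rho\,m'(\rho)=R\sum_\la a_\la\rho_\la\phi'\big(R(\rho-\rho_\la)\big)+\sum_\la a_\la\tilde\phi\big(R(\rho-\rho_\la)\big).$$
By the first assertion this function has norm $O(R)$ in $M_r^\rad$. Integrating its dilates, we find
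$$\|m(t\,\cdot)-m\|_{M_r^\rad}\lc\min\{1,R(t-1)\}\le R^s(t-1)^s$$
for $1<t\le2$.
\end{proof}

\section{Lattice points and the proof of Theorem \ref{mainthm}}\label{lattice}

We first check that the restriction on the squarefree parts costs almost nothing. Let $V=\{n\in\Z^d:|n|^2\in\cA\}$.

\begin{lemma}\label{count}
For each $\eps>0$ and all large $N$, the set $\cA$ can be chosen so that $\#V\gc N^{d/2-2\eps}$.
\end{lemma}

\begin{proof}
There are $\gc N^{d/2}$ lattice points with $N\le|n|^2\le2N$. Fixing all but two coordinates and using the divisor bound, we see that each value of $|n|^2$ is taken $O(N^{d/2-1+\eps})$ times. The number of points for which $|n|^2$ is divisible by some $\ell^2$ with $\ell>N^{2\eps}$ is therefore
$$\lc N^{d/2-1+\eps}\sum_{\ell>N^{2\eps}}N\ell^{-2}\lc N^{d/2-\eps}.$$
Hence there is an $\ell\le N^{2\eps}$ such that $|n|^2$ is $\ell^2$ times a squarefree integer for $\gc N^{d/2-2\eps}$ of the points. Let $\cA$ consist of the integers of this form in $[N,2N]$.
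\end{proof}

\begin{proposition}\label{lowerbound}
Let $p_*<p<2$ and $\phi(0)=1$, and let $\cA$ be as in Lemma \ref{count}. There is a real number $t$ such that the multiplier \eqref{defm} with $a_\la=e(-\la t)$ satisfies
$$\|m\|_{M_p}\gc N^{d\sigma(p)/2-2\eps}.$$
\end{proposition}

\begin{proof}
Let $f_t(x)=\sum_{n\in V}e(n\cdot x+|n|^2t)$. The periodic Strichartz inequality of Bourgain and Demeter \cite{BD} states that
$$\Big\|\sum_{|n|^2\le2N}b_n\,e(n\cdot x+|n|^2t)\Big\|_{L^{2(d+2)/d}(\T^{d+1})}\lc N^\eps\Big(\sum_n|b_n|^2\Big)^{1/2}.$$
For $d\ge2$ we have $p'<\frac{2d}{d-1}\le\frac{2(d+2)}d$. We can thus fix $t$ so that
$$\|f_t\|_{L^{p'}(\T^d)}\lc N^\eps(\#V)^{1/2}.$$
On the other hand $|f_0(x)|\ge\#V/2$ for $|x|\le cN^{-1/2}$, and so
$$\|f_0\|_{L^{p'}(\T^d)}\gc\#V\,N^{-d/(2p')}.$$

The summands in \eqref{defm} have disjoint supports, because $R\ge N^4$. Hence $m(|n|/\sqrt N)=e(-|n|^2t)$ for $n\in V$, and the periodic multiplier $m(|n|/\sqrt N)$ maps $f_t$ to $f_0$. By de Leeuw's restriction theorem \cite[Ch.~VII, Theorem 3.8]{SW}, its norm on $L^{p'}(\T^d)$ is at most $\|m\|_{M_{p'}}=\|m\|_{M_p}$. Therefore
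$$\|m\|_{M_p}\gc N^{-\eps}(\#V)^{1/2}N^{-d/(2p')}\gc N^{\frac d2(\frac12-\frac1{p'})-2\eps}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Choose $p_1\in(p,2)$ with $s<\frac12d\,\sigma(p_1)\kappa(r)$. Suppose that $T_m$ is of restricted weak type $(p,p)$ for every $m\in\Lambda^s_r$. By interpolation with $L^2$, all these operators are bounded on $L^{p_1}$. Both $\Lambda^s_r$ and $M_{p_1}$ embed continuously in $L^\infty$, so the closed graph theorem gives $\|m\|_{M_{p_1}}\lc\|m\|_{\Lambda^s_r}$. Propositions \ref{radbound} and \ref{lowerbound} then imply
$$N^{d\sigma(p_1)/2-2\eps}\lc R^s=N^{s/\kappa(r)}.$$
For small $\eps$ this is false as $N\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{converse}}\label{upper}

We follow the familiar route from wave estimates to radial multipliers (see, for example, \cite{MS}), and then interpolate. Assume $\|m\|_{\Lambda^s_r}=1$ and write $\sigma_0=\sigma(p_0)$. Take $\beta\in C_c^\infty(0,1)$ with integral one and set
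$$m^j(\rho)=\int m\big((1+2^{-j}u)\rho\big)\beta(u)\,du,\qquad m_0=m^0,\quad m_j=m^j-m^{j-1}.$$
Then $m=\sum_{j\ge0}m_j$ in $L^\infty$. Each $m_j$ is supported in $[1/4,2]$ and satisfies
\begin{equation}\label{mj}
\|m_j\|_\infty\le\|m_j\|_{M_r^\rad}\lc2^{-js},\qquad\|m_j^{(k)}\|_\infty\lc_k2^{jk}.
\end{equation}

Let $K_j$ be the convolution kernel of $T_{m_j}$. Fix a radial Schwartz function $\zeta$ with spectrum in $\{1/8\le|\xi|\le8\}$ and with $\widehat\zeta=1$ on $\{1/4\le|\xi|\le2\}$. Since $K_j=T_{m_j}\zeta$, we have $\|K_j\|_r\lc2^{-js}$. Also $|K_j(x)|\lc_k(2^j/|x|)^k$, so the region $|x|>2^{j(1+\eps)}$ is negligible. By H\"older's inequality,
$$\|K_j\|_{p_0}\lc A_j:=2^{-js}\,2^{j(1+\eps)d(\sigma_0-\sigma(r))}.$$
By \cite[Theorem 1.2, (iii)$\Rightarrow$(iv)]{GS}, the one-dimensional Fourier transform satisfies
$$\big\|(1+|t|)^{(d-1)\sigma_0}\,\widehat{m_j}(t)\big\|_{L^{p_0}(\R)}\lc\|K_j\|_{p_0}.$$
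Now write
$$T_{m_j}f=\frac1{2\pi}\int\widehat{m_j}(t)\,e^{it\sqrt{-\Delta}}(\zeta*f)\,dt$$
and split the integral dyadically in $1+|t|$. On each piece with $|t|\le2^{2j}$, apply H\"older's inequality in $t$ and \eqref{LS} with $q=p_0'$. The remaining pieces are negligible, by \eqref{LS} and the bound $|\widehat{m_j}(t)|\lc_k(2^j/|t|)^k$. This gives
$$\|m_j\|_{M_{p_0}}=\|m_j\|_{M_{p_0'}}\lc2^{2j\eps}A_j.$$
Interpolation with the $L^2$ bound from \eqref{mj} yields
$$\|m_j\|_{M_p}\lc2^{-js}\,2^{jd\sigma(p)(1-\sigma(r)/\sigma_0)}\,2^{Cj\eps},$$
which is summable in $j$ if $\eps$ is small. \qed

\section{Variants and extensions}\label{variants}

\noindent{\bf Lorentz spaces.}
The proof of Theorem \ref{lorentz} rests on the estimates of \cite{HNS}. The new step is to decompose the kernels by height and to group the resulting terms by the height of the output.

\begin{lemma}\label{summation}
Let $1\le\tau_0<p<\tau_1<\infty$, and suppose that $\|G_i\|_\tau^\tau\le2^{i\tau}\beta_i$ for $\tau=\tau_0,\tau_1$ and all $i\in\Z$. Then
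$$\Big\|\sum_iG_i\Big\|_{L^{p,\nu}}\lc\big\|(2^i\beta_i^{1/p})_i\big\|_{\ell^\nu}.$$
\end{lemma}

\begin{proof}
By \cite[Lemma 2.2]{HNS}, $\|\sum_{i\in J}G_i\|_\tau^\tau\lc\sum_{i\in J}2^{i\tau}\beta_i$ for $\tau_0<\tau<\tau_1$ and any $J\subset\Z$. Given $k$, use this with $\tau=p+\delta$ for $J=\{i\le k\}$, and with $\tau=p-\delta$ for $J=\{i>k\}$. Chebyshev's inequality gives
$$2^{kp}\meas\Big\{\Big|\sum_iG_i\Big|>2^{k+1}\Big\}\lc\sum_i2^{-\delta|i-k|}2^{ip}\beta_i.$$
Take the $\ell^{\nu/p}$ quasinorm in $k$.
\end{proof}

We recall what is needed from \cite[\S\S6--7]{HNS}. Let $p_d=\frac{2d-2}{d+1}$. There is a fixed radial $\psi\in C_c^\infty$ such that, with $\psi_n=2^{nd}\psi(2^n\cdot)$, $K_n=2^{nd}H_n(2^n\cdot)$ and $f_n=2^{nd}\eta(2^n\cdot)*f$,
$$T_mf=\sum_n\psi_n*\psi_n*K_n*f_n.$$
Let $Sf$ be Peetre's square function and $\Omega_j=\{Sf>2^j\}$. The sublinear operator $S$ is bounded on $L^\tau$ for $1<\tau<\infty$, so by interpolation
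\begin{equation}\label{peetre}
\big\|(2^j|\Omega_j|^{1/p})_j\big\|_{\ell^\nu}\lc\|f\|_{L^{p,\nu}}.
\end{equation}
The following four facts are proved in \cite{HNS}.

\smallskip
(a) There are families $\cW_j$ of disjoint dyadic cubes with $\sum_{W\in\cW_j}|W|\lc|\Omega_j|$, and decompositions $f_n=\sum_j\sum_{W\in\cW_j}A_{n,W,j}$. The atom $A_{n,W,j}$ is supported in $W$ and is $O(2^j)$. If $W$ has side $2^{L(W)}$, the atom vanishes unless $\ell:=L(W)+n\ge0$.

(b) $\|\sum_n\psi_n*h_n\|_\tau^\tau\lc\sum_n\|h_n\|_\tau^\tau$ for $1\le\tau\le2$.

(c) Split $K_n$, when it acts on $A_{n,W,j}$, into a short range part supported in $\{|x|\le2^{L(W)}\}$ and a long range part. Let $G_j$ be the sum of all short range contributions to $T_mf$ with a given $j$. Then, for $\tau\le2$ and $1<p_1<p_*$,
$$\|G_j\|_\tau^\tau\lc\sup_n\|H_n\|_{p_1}^\tau\,2^{j\tau}|\Omega_j|.$$

(d) Let $\omega_\rho$ be the surface measure of the sphere of radius $\rho$. For $1<\tau<p_d$ there is an $\eps>0$ such that, for all $\ell\ge0$,
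$$\Big\|\int_{\R^d}\!\int_{2^\ell}^\infty\! h(y,\rho)\,\omega_\rho*\psi(\cdot-y)\,d\rho\,dy\Big\|_\tau^\tau
\lc2^{-\ell\eps\tau}\!\int_{2^\ell}^\infty\!\sum_W|W|\sup_{y\in W}|h(y,\rho)|^\tau\rho^{d-1}d\rho,$$
where $W$ runs over the dyadic cubes of side $2^\ell$.

\begin{proof}[Proof of Theorem \ref{lorentz}]
Assume that $\cH$ has norm one. Testing on indicator functions gives $\|H_n\|_{L^{p,\infty}}\lc1$. The $H_n$ have spectrum in a fixed ball, so they are uniformly bounded, and hence $\|H_n\|_{p_1}\lc1$ for $p<p_1<p_*$. By (c), Lemma \ref{summation} and \eqref{peetre}, the short range part of $T_mf$ has norm $\lc\|f\|_{L^{p,\nu}}$.

For the long range part fix $\ell\ge0$. Let $E_{n,k}=\{2^k<|H_n|\le2^{k+1}\}$, let $H_{n,k}$ be the restriction of $H_n$ to $E_{n,k}\cap\{|x|>2^\ell\}$, and put $K_{n,k}=2^{nd}H_{n,k}(2^n\cdot)$. These kernels are radial. The long range terms with our value of $\ell$ add up to $\sum_iG_{\ell,i}$, where
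$$G_{\ell,i}=\sum_n\psi_n*\Big(\sum_j\sum_{\substack{W\in\cW_j\\L(W)=\ell-n}}\psi_n*K_{n,i-j}*A_{n,W,j}\Big).$$
Apply (b), and then apply (d) to each inner sum after rescaling by $2^n$. For fixed $n$ and $i$ the sets $E_{n,i-j}$ are disjoint and radial, so only one $j$ contributes to each radius. Kernel and atom have sizes $O(2^{i-j})$ and $O(2^j)$, so the function $h$ in (d) is $O(2^i)$. For $1<\tau<p_d$ we obtain
$$\|G_{\ell,i}\|_\tau^\tau\lc2^{-\ell\eps\tau}2^{i\tau}\beta_{\ell,i},\qquad
\beta_{\ell,i}=\sum_j\sum_{W\in\cW_j}|W|\,|E_{\ell-L(W),\,i-j}|.$$

For each pair $(j,W)$ with $W\in\cW_j$, choose a subset of $\{\ell-L(W)\}\times\R_+$ of measure $|W|$, these subsets being disjoint. Let $g$ equal $2^j$ on the subset belonging to $(j,W)$, and zero elsewhere. By (a) and \eqref{peetre}, $\|g\|_{L^{p,\nu}}\lc\|f\|_{L^{p,\nu}}$. Moreover,
$$\beta_{\ell,i}=\meas\{2^i<|\cH g|\le2^{i+1}\}.$$
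Lemma \ref{summation} now gives, for some $\eps>0$,
$$\Big\|\sum_iG_{\ell,i}\Big\|_{L^{p,\nu}}\lc2^{-\ell\eps}\|\cH g\|_{L^{p,\nu}}\lc2^{-\ell\eps}\|f\|_{L^{p,\nu}}.$$
Summing in $\ell$ proves the upper bound in \eqref{lor}.

For the lower bound it suffices to consider simple functions $g$ whose level sets have rational measure in each $\{n\}\times\R_+$. Multiplying all measures by a constant does not change $\|\cH g\|_{L^{p,\nu}}/\|g\|_{L^{p,\nu}}$. After subdividing, we may therefore assume that $g$ takes the values $c_\alpha$ on finitely many disjoint sets, the $\alpha$-th of which lies in $\{n_\alpha\}\times\R_+$ and has measure $2^{-n_\alpha d}$. Let
$$f=\sum_\alpha c_\alpha\,\eta\big(2^{n_\alpha}(\cdot-x_\alpha)\big),\quad\text{so that}\quad
T_mf=\sum_\alpha c_\alpha H_{n_\alpha}\big(2^{n_\alpha}(\cdot-x_\alpha)\big),$$
and let the distances between the $x_\alpha$ tend to infinity. The $H_n$ vanish at infinity, so $\liminf\|T_mf\|_{L^{p,\nu}}\gc\|\cH g\|_{L^{p,\nu}}$. Since $|\eta|\lc\sum_{k\ge0}2^{-2dk}\chi_{\{|x|\le2^k\}}$, we also have $\limsup\|f\|_{L^{p,\nu}}\lc\|g\|_{L^{p,\nu}}$. This proves \eqref{lor}.

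Finally, let $D_n$ be the distribution function of $H_n$. Then $D=\sup_nD_n$ is the distribution function of $\sup_nH_n^*$. If $\|g\|_{L^{p,\infty}}\le1$ and $a>0$, we split according to the sets $\{2^ja<|g|\le2^{j+1}a\}$ and get
$$a^p\meas\{|\cH g|>a\}\lc\sum_j2^{-jp}D(2^{-j-1})\asymp\Big\|\sup_nH_n^*\Big\|_p^p.$$
Conversely, given any integers $n(j)$, let $g$ equal $2^j$ on a subset of $\{n(j)\}\times\R_+$ of measure $2^{-jp}$, these subsets being disjoint. Then $\|g\|_{L^{p,\infty}}\lc1$ and
$$\meas\{|\cH g|>1\}=\sum_j2^{-jp}D_{n(j)}(2^{-j}).$$
Taking the supremum over the $n(j)$ gives \eqref{weak}.
\end{proof}

\medskip
\noindent{\bf Fourier series.}
On the torus, arithmetic interferes even for $p$ near $1$. For a sequence $\mu$, let $U_\mu$ be the operator on $\T^d$ with multiplier $\mu(|n|^2)$. The periodic version of the condition in \cite{HNS} is the finiteness of
$$A_p(\mu)=\sup_{t\ge1}t^{-d/p'}\Big\|\sum_n\mu(|n|^2)\widehat\eta(n/t)e(n\cdot x)\Big\|_{L^p(\T^d)}.$$

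\begin{proposition}
Let $d\ge2$ and $1<p<2$. The ratio $\|U_\mu\|_{L^p\to L^p}/A_p(\mu)$ is unbounded, even for sequences $\mu$ supported in a single interval of the form $[L^2,4L^2]$.
\end{proposition}

\begin{proof}
For an odd prime $\ell$, let $g_\ell$ be the measure on $\ell^{-1}\Z^d/\Z^d$ with Fourier coefficients $\ell^{-d\sigma(p)}e(|n|^2/\ell)$. We regard it as a function on this finite group and write $\|\cdot\|_p$ for the norm with respect to counting measure. By the evaluation of Gauss sums, $|g_\ell|=\ell^{-d/p}$ at every point. Thus $\|g_\ell\|_p=1$, and similarly $\|g_\ell*g_\ell\|_p=\ell^{-d\sigma(p)}$. Put $v_\ell=\delta_0+\eps g_\ell$. As $\ell\to\infty$,
$$\|v_\ell\|_p^p\to1+\eps^p,\qquad
\frac{\|v_\ell*(\delta_0+g_\ell)\|_p^p}{\|\delta_0+g_\ell\|_p^p}\to\frac{1+(1+\eps)^p}2\ge1+\frac{p\eps}2.$$
Fix $\eps$ so small that $p\eps/2>\eps^p$. For all large $\ell$, convolution with $v_\ell$ then has norm at least $(1+c)\|v_\ell\|_p$, with a fixed $c>0$.

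Let $v$ be the convolution of the $v_\ell$ over $k$ distinct large primes. By the Chinese remainder theorem it is their tensor product. So there is a measure $h$ on the same finite group with $\|v*h\|_p\ge(1+c)^k\|v\|_p\|h\|_p>0$. The Fourier coefficients $\widehat v(n)$ depend only on $|n|^2$. Fix a nonzero $\chi\in C_c^\infty(1,2)$ and define $\mu$ by $\mu(|n|^2)=\widehat v(n)\chi(|n|/L)$.

Only $t\asymp L$ contributes to $A_p(\mu)$, and the function to be estimated is the convolution of $v$ with a bump of width $1/L$. For large $L$ the translates of this bump are essentially disjoint, so $A_p(\mu)\lc\|v\|_p$. Testing $U_\mu$ on the convolution of $h$ with $\sum_n\chi(|n|/L)e(n\cdot x)$ gives, in the same way, $\|U_\mu\|_{L^p\to L^p}\gc(1+c)^k\|v\|_p$. The implicit constants do not depend on $k$.
\end{proof}

\end{document}
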